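\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\ep}{\epsilon}

\begin{document}
\begin{center}
{\LARGE\bf Linear Stability and Sharp Nonlinear Lifetime of PT-invariant Kink Solutions of Real Nonlinear Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.4in}
{\bf Abstract:}

Khare and Saxena found complex PT-invariant kinks in several real scalar field theories and argued that they are linearly stable. We prove linear stability for every entire potential with nondegenerate vacua, in a strong form: the stability operator of the complex kink is similar to that of the real kink through a bounded, boundedly invertible operator. We show that all these kinks are nevertheless nonlinearly unstable, since an imaginary boost makes them blow up. We then prove that the $\phi^4$ kink is unstable even when translations and boosts are excluded by symmetry, and we find its lifetime to leading order. Under shape mode perturbations of complex amplitude at most $r$, all solutions stay within $O(r)$ of the kink until just before the time
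$2\sinh^2(\sqrt2\pi)/(3\sqrt6\,\pi^2r^2)$. Just after this time, some solution has exceeded any prescribed power of $1/r$.

\section{Introduction}

Exact solutions of nonlinear equations are scarce, and a rule that produces them for a whole class of equations is valuable. PT symmetry has led to several such rules. Here $P$ is the reflection $x\to-x$, while $T$ is $t\to-t$ together with complex conjugation. We consider complex solutions of the real equation
\be\label{eq}
\phi_{tt}-\phi_{xx}+V'(\phi)=0\,.
\ee
For the $\phi^4$, $\phi^6$, sine-Gordon, double sine-Gordon and double sine-hyperbolic-Gordon models, Khare and Saxena \cite{ks} found that replacing $\tanh\beta x$ in the kink by $\tanh2\beta x\pm i\sech2\beta x$ gives another solution with the same charge and energy. They inferred linear stability from the absence of nodes in the zero mode. They also asked whether their observations hold in general and what their significance is.

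Part of the answer is now known. Such solutions are imaginary translates of real ones \cite{cf,ks2}, and the reality of their energies follows from symmetry \cite{cf,ft}. Stability has been examined mode by mode in exactly solvable cases, notably by Correa, Fring and Taira \cite{cft}. However, the node criterion does not apply to complex potentials, and a real spectrum does not by itself bound the linearized motion. The usual similarity $e^{-\theta p}$ for an imaginary shift \cite{ahmed} is unbounded. For the shifted harmonic oscillator there is no bounded one \cite{msv}.

The nonlinear theory of kinks has been developed for real perturbations. The $\phi^4$ shape mode is damped by second harmonic radiation \cite{mm,bar}. For odd perturbations, asymptotic stability was proved in \cite{kmm} and long-time dispersive estimates in \cite{dm}; see \cite{cly,cdkp} for recent results on related models. For complex fields the energy is not positive, and these stability theorems do not apply. It is also known that a mode of negative energy can destabilize a linearly stable wave of the nonlinear Schr\"odinger equation \cite{cuc,kps}.

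It is thus natural to ask whether the PT-invariant kinks are stable, and if not, how long they survive. We prove linear stability for all entire potentials (Result II) and nonlinear instability in the same generality (Result III). For $\phi^4$ we find the sharp lifetime under a second, less obvious instability (Result IV). To our knowledge Results II and IV are new. Result I puts the known translation mechanism in the form we need. Result III is an elementary analogue of the blow-up of complex solitons in \cite{bw,gen}.

The paper is arranged as follows. In Sec.~2 we construct the kinks for a general potential and recover the examples of \cite{ks}. Section 3 treats linear stability and blow-up. In Sec.~4 we obtain the lifetime of the $\phi^4$ kink. Section 5 contains a summary and some open problems.

\section{PT-invariant Kink Solutions}

Throughout, $V$ is entire and real on the real axis. It has consecutive zeros $\phi_-<\phi_+$, is positive between them, and $V''(\phi_\pm)=m_\pm^2$ with $m_\pm>0$. We put $m=\min m_\pm$. The real kink $\phi_k$ solves $\phi_k'=\sqrt{2V(\phi_k)}$.

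\subsection{General Potential}

\noindent{\bf Result I.} {\it The kink is holomorphic in a maximal strip $|\im z|<d$, where $0<d<\infty$. For $|\theta|<d$,
\be
\phi_\theta(x)=\phi_k(x+i\theta)
\ee
is a static solution of Eq.~(\ref{eq}) with the charge and energy of $\phi_k$. Moreover $\sup_x|\phi_\theta|\to\infty$ as $|\theta|\to d$. If $V$ is even and $\phi_k$ is centered so as to be odd, then $\phi_\theta$ has PT eigenvalue $-1$.}

\medskip
A holomorphic vector field in one variable can be linearized at a simple zero. Hence $\phi_k(x)=g_\pm(e^{\mp m_\pm x})$ near $\pm\infty$, with $g_\pm$ holomorphic near $0$. So $\phi_k$ extends to two half-planes $\pm\re z>x_0$, where it approaches $\phi_\pm$ exponentially. Being real analytic, it also extends to a strip. The equation and the charge persist under continuation, and Cauchy's theorem gives the equality of the energies. For odd $\phi_k$ we have $\overline{\phi_\theta(-x)}=\phi_k(-x-i\theta)=-\phi_\theta(x)$.

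If $d>\pi/m_+$, the strip contains a full period $2\pi i/m_+$. Then $\phi_k$ extends to a bounded entire function, which is impossible. Finally, suppose that $\phi_{\theta_n}$ is uniformly bounded for a sequence $\theta_n\uparrow d$. Then so is $\phi_{\theta_n}'$, because $\phi'^2=2V(\phi)$. The equation $\phi''=V'(\phi)$ continues $\phi_k$ to discs of a fixed radius about all the points $x+i\theta_n$. By reflection symmetry this contradicts the maximality of $d$.

\subsection{$\phi^4$, $\phi^6$ and Sine-Gordon Type Kinks}

Since $\tanh(\beta x\pm i\pi/4)=\tanh2\beta x\pm i\sech2\beta x$, a kink $F(\tanh\beta x)$ has the partners proposed in \cite{ks}, namely $\phi_{\pm\pi/(4\beta)}$, provided $\beta d>\pi/4$. Up to reflection and constant factors, the six kinks of \cite{ks} have
\[
F(y)=y,\quad\sqrt{1+y},\quad\frac{y}{\sqrt{1-q^2y^2}},\quad\arccos y,\quad\tanh^{-1}(qy),\quad\frac\pi4+\tan^{-1}(qy),
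\]
with $0<q<1$. In the last (double sine-Gordon) case this means $0<\mu<\lambda$ in the notation of \cite{ks}.

The function $\tanh$ maps $|\im z|<\pi/2$ onto the plane slit along $(-\infty,-1]$ and $[1,\infty)$. The first five functions $F$ are holomorphic there, so $\beta d\ge\pi/2$. For the last one, $\beta d=\tan^{-1}(1/q)>\pi/4$. Thus all six are covered by what follows. Some restriction is needed: at $q=1$ the last partner is singular at $x=0$.

\section{Stability of the PT-invariant Kinks}

\subsection{Linear Stability}

For $|\im z|<d$ let $U(z)=V''(\phi_k(z))$, and let $L_z=-\partial_x^2+U(x+z)$ with domain $H^2$. Small oscillations about $\phi_\theta$ obey $\eta_{tt}+L_{i\theta}\eta=0$.

\medskip
\noindent{\bf Result II.} {\it For $|\theta|<d$ there is an operator $S$, bounded and boundedly invertible on $L^2$, $H^1$ and $H^2$, such that
\be\label{sim}
L_{i\theta}=SL_0S^{-1}\,.
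\ee
Every solution of the linearized equation with data in $H^1\times L^2$ is the sum of a term $(c_0+c_1t)\phi_\theta'$ and a term that is bounded in $H^1\times L^2$, uniformly in $t$, by a constant times the norm of the data.}

\medskip
We allow $m_+\ne m_-$, reflection, threshold resonances and any number of shape modes.

Note that $L_0\ge0$, since $\phi_k'>0$ is a zero mode. Let $\lambda_0=1+\max m_\pm^2$, and let $\Pi$ be the spectral projection of $L_0$ on $[0,\lambda_0]$. For $\lambda>\lambda_0$ put $k_\pm=(\lambda-m_\pm^2)^{1/2}$. Let $f_\pm\sim e^{\pm ik_\pm x}$, as $x\to\pm\infty$, be the Jost solutions of $L_0$, and let $w(\lambda)$ be their Wronskian. We use the standard expansion for steplike potentials \cite{ds,ck}. It states that $|w|^2\ge4k_+k_-$ and that
\be\label{exp}
(\psi_+,\psi_-)\mapsto\sum_\pm\int_{\lambda_0}^\infty\psi_\pm(\lambda)\sqrt{\frac{k_\mp}{\pi}}\,\frac{f_\pm(x,\lambda)}{w(\lambda)}\,d\lambda
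\ee
maps $L^2\oplus L^2$ unitarily onto the range of $1-\Pi$, carrying multiplication by $\lambda$ into $L_0$.

For real $z$, define $S(z)$ as follows. On the range of $\Pi$ it is the translation $f\mapsto f(\cdot+z)$. On the range of $1-\Pi$ it replaces $f_\pm(x)$ in (\ref{exp}) by $f_\pm^z(x)=e^{\mp ik_\pm z}f_\pm(x+z)$. Thus $S(z)$ is a translation composed with a unitary operator that commutes with $L_0$. Therefore
\be\label{id}
S(z)S(\bar z)^*=S(\bar z)^*S(z)=1\,,\qquad\la S(z)L_0f,g\ra=\la S(z)f,L_{\bar z}g\ra
\ee
for $f,g\in H^2$. We now continue $S(z)$ to the strip as a bounded holomorphic family. All bounds are locally uniform in $z$.

\medskip
\noindent{\bf Case I: Low Energies}

Let $c(x,z,\lambda)$ and $s(x,z,\lambda)$ be the values at $x+z$ of the solutions of $-y''+Uy=\lambda y$ with data $(1,0)$ and $(0,1)$ at $x$. They are holomorphic in $z$ and entire in $\lambda$. Since $U$ is bounded on closed substrips, they are bounded for real $x$ and $|\lambda|\le2\lambda_0$. Their Taylor coefficients $c_n,s_n$ in $\lambda$ are therefore $O((2\lambda_0)^{-n})$. For real $z$ and $f=\Pi f$,
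\be
f(x+z)=\sum_{n\ge0}\big[c_n(x,z)(L_0^nf)(x)+s_n(x,z)(L_0^nf)'(x)\big]\,,
\ee
because this holds for each generalized eigenfunction with $\lambda\in[0,\lambda_0]$. Since $\|L_0^n\Pi\|_{L^2\to H^1}\le C\lambda_0^n$, the series converges in operator norm throughout the strip.

\medskip
\noindent{\bf Case II: High Energies}

The function $f_+^z$ is the Jost solution of $L_z$. Its Volterra equation defines it for complex $z$, holomorphically. As $k_\pm\ge1$, the same equation gives, for $x\ge0$,
\[
f_+^z=e^{ik_+x}+O(e^{-mx}/k_+)\,,\qquad\partial_xf_+^z=ik_+e^{ik_+x}+O(e^{-mx})\,.
\]
On $x\le0$ there are likewise two solutions $e^{\pm ik_-x}+O(e^{-m|x|}/k_-)$, whose Wronskian has modulus $2k_-$. Matching at $x=0$ expresses $f_+^z$ in terms of them with coefficients bounded in $\lambda$. The same applies to $f_-^z$.

Now $\sqrt{k_\mp}/w=O(\lambda^{-1/4})$. On each half-line, the continued kernel in (\ref{exp}) is thus a sum of plane waves with amplitudes $O(\lambda^{-1/4})$ and a remainder $O(\lambda^{-3/4}e^{-m|x|})$. The plane waves define bounded operators by Plancherel's theorem, since $d\lambda=2k_\pm dk_\pm$. The remainder is a Hilbert--Schmidt kernel.

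\medskip
So $S(z)$ is locally bounded. Its matrix elements are holomorphic on a dense set of vectors, so it is holomorphic. Both sides of each identity in (\ref{id}) are holomorphic in $z$, and hence (\ref{id}) holds in the whole strip.

Since $L_{\bar z}^*=L_z$, it follows that $S(z)$ preserves $H^2$ and that $S(z)L_0=L_zS(z)$. Taking adjoints of this relation at $\bar z$ shows that $S(z)^{-1}$ also preserves $H^2$. Interpolation gives the bounds on $H^1$. We take $S=S(i\theta)$. The last assertion of Result II holds for $L_0$, whose eigenvalue $0$ is simple and isolated, and it is carried over by $S$ because $S\phi_k'=\phi_\theta'$.

\subsection{Blow-up Under Imaginary Boosts}

\noindent{\bf Result III.} {\it Every $\phi_\theta$ with $|\theta|<d$ has perturbations, arbitrarily small in every Sobolev norm, that blow up in finite time.}

\medskip
Indeed, for $b>0$ the function
\be
\phi(t,x)=\phi_k\Big(\frac{x+ibt}{\sqrt{1+b^2}}+i\theta\Big)
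\ee
solves Eq.~(\ref{eq}). Its data differ from $(\phi_\theta,0)$ by $O(b)$ in every $H^s$. By Result I, its supremum tends to infinity as $t\uparrow(d-\theta)\sqrt{1+b^2}/b$.

\section{Lifetime of the PT-invariant $\phi^4$ Kink}

Result III comes from a symmetry of the equation, and one might hope for stability once the center of the kink is pinned. We now show that this fails for
\be\label{p4}
\phi_{tt}-\phi_{xx}=2\phi-2\phi^3\,.
\ee
Fix $|\theta|<\pi/2$, and put
\[
h=\tanh(x+i\theta)\,,\qquad Y=\sech(x+i\theta)\tanh(x+i\theta)\,,\qquad\omega=\sqrt3\,.
\]
The kinks of \cite{ks} have $\theta=\pm\pi/4$, and $Y$ is the shape mode. We write $(f,g)=\int fg\,dx$, without conjugation, so that $(Y,Y)=2/3$. We use $\hat f(\xi)=\int e^{-ix\xi}f\,dx$ and $\la x\ra=(1+x^2)^{1/2}$. The norms of $L^2_j$ and $H^1_j$ are those of $\la x\ra^jf$ in $L^2$ and $H^1$.

Parity will always refer to the point $-i\theta$. Thus $f\in L^2$ is called {\it even} or {\it odd} if
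\be\label{par}
\hat f(-\xi)=\pm e^{2\theta\xi}\hat f(\xi)\,.
\ee
For $\theta\ne0$ this says that $f(x)=f_0(x+i\theta)$, with $f_0$ even or odd in the Hardy space of the strip $|\im z|<|\theta|$. These are closed subspaces. The usual parity rules hold for products, for multiplication by the odd function $h$, and for linear or bilinear Fourier multipliers with even or odd symbols. An odd integrable function has integral zero.

Fix odd functions $u_0\in H^1_3$ and $u_1\in L^2_3$. For $\ep\in\mathbb C$, let $\phi=h+u$ solve Eq.~(\ref{p4}) with
\be
u(0)=\ep u_0\,,\qquad u_t(0)=\ep u_1\,.
\ee
Picard iteration in $H^1\times L^2$ shows that $u$ exists locally, stays odd, and is holomorphic in $\ep$. It can be continued as long as $\|u\|_\infty$ is bounded. By parity, $u$ has no component along the translation mode and $\phi$ has zero momentum.

Define the shape mode amplitudes by
\be
a=\tfrac32(Y,u)=Ae^{i\omega t}+Be^{-i\omega t}\,,\qquad a'=i\omega(Ae^{i\omega t}-Be^{-i\omega t})\,.
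\ee
Write $A(0)=\ep A_0$, $B(0)=\ep B_0$ and $p=4A_0B_0$. For example, $(u_0,u_1)=(Y,0)$ has $p=1$. Finally, let $T(r,\Delta)$ be the supremum of the times up to which all solutions with $|\ep|\le r$ exist and satisfy $\|u\|_\infty\le\Delta$.

\medskip
\noindent{\bf Result IV.} {\it Let
\be
\Gamma=\frac{3\sqrt6\,\pi^2}{2\sinh^2(\sqrt2\pi)}\approx0.0201\,.
\ee
(a) There is a real constant $\kappa$ with the following property. Given $\delta,\tau>0$, there are $\ep_0,C>0$ such that the solution exists on $[0,T]$ and satisfies $\|u\|_{H^1}+\|u_t\|_{L^2}\le C|\ep|$ and
\be\label{law}
|A-A_*|+|B-B_*|\le C|\ep|^2\,,
\ee
where
\[
A_*=\ep A_0(1+\Gamma p\ep^2t)^{-\frac12+i\kappa}\,,\qquad B_*=\ep B_0(1+\Gamma p\ep^2t)^{-\frac12-i\kappa}\,,
\]
provided $|\ep|\le\ep_0$, $|\ep|^2T\le\tau$, and $|1+\Gamma p\ep^2t|\ge\delta$ on $[0,T]$.

\noindent(b) Let $p\ne0$. Suppose that $\Delta(r)/r\to\infty$ as $r\to0$, and that $\Delta(r)\le r^{-M}$ for some fixed $M>0$. Then
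\be\label{life}
\lim_{r\to0}r^2\,T(r,\Delta(r))=\frac1{\Gamma|p|}\,.
\ee}

For real data on the real kink, (\ref{law}) is the damping law of \cite{mm}, and $\Gamma$ agrees with the constant in \cite{bar}. For $p\ep^2<0$ the same radiation amplifies the mode. Part (b) says that, to leading order, the time needed to reach size $\sqrt r$, size $1$ or size $r^{-M}$ is the same.

We prove (a) in Secs.~4.1--4.4, where $r=|\ep|$, and (b) in Sec.~4.5. For (a) we adapt Darboux factorization (cf.~\cite{ls}), the normal form of Shatah \cite{sh}, and the Fermi golden rule analysis of \cite{sw}. Conservation of energy is not used.

\subsection{Separation of the Shape Mode}

The perturbation satisfies
\[
u_{tt}+Lu=N\,,\qquad L=-\partial_x^2+6h^2-2\,,\qquad N=-6hu^2-2u^3\,.
\]
Put $D=-i\partial_x$, $\Lambda=(4+D^2)^{1/2}$, $J(\xi)=[(1+\xi^2)(4+\xi^2)]^{-1/2}$, and
\be
W=(-\partial_x+2h)(-\partial_x+h)J(D)\,,\qquad W^t=J(D)(\partial_x+h)(\partial_x+2h)\,.
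\ee
The P\"oschl--Teller factorization gives
\[
W^tL=\Lambda^2W^t\,,\qquad W^tW=1\,,\qquad WW^t=1-\tfrac34h'(h',\cdot)-\tfrac32Y(Y,\cdot)\,.
\]
These identities are standard when $h$ is a real translate of $\tanh x$, and they extend to our $h$ by analytic continuation. For odd $u$ we therefore have $u=aY+w$, where $w=Wv$ and $v=W^tu$ is odd. The equations become
\be\label{sys}
a''+3a=\tfrac32(Y,N)\,,\qquad(\partial_t-i\sigma\Lambda)v_\sigma=\sigma(2i\Lambda)^{-1}W^tN\,,
\ee
where $v_\sigma=\frac12(v+\sigma(i\Lambda)^{-1}v_t)$ and $\sigma=\pm$.

Call a multiplier of order zero if its symbol satisfies $|\partial^jn(\xi)|\le C_j\la\xi\ra^{-j}$. Such multipliers are bounded on $L^2_j$, on $H^1_j$ and on the H\"older space $C^{1/8}$, with bounds depending on finitely many $C_j$. Expanding $W$ gives
\be\label{W}
W=\sum_{j=0}^2h^jn_j(D)\,,\qquad W^t=\sum_{j=0}^2n_j(-D)h^j\,,
\ee
where $n_0=-(1+\xi^2)J$, $n_1=-3i\xi J$ and $n_2=3J$. Each $n_j$ has order zero and parity $(-1)^j$.

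\subsection{Linear Estimates}

On $[0,T]$ we use the norm
\[
\|f\|_X=\|f\|_{L^\infty_tH^1}+\|f\|_{L^4_tC^{1/8}}+\|f\|_{L^2_tH^1_{-3}}\,.
\]
We claim that, for odd $f$,
\be\label{dec}
\|e^{it\Lambda}f\|_{H^1_{-3}}\lesssim\la t\ra^{-3/2}\|f\|_{H^1_3}\,.
\ee
We also claim that, if $(\partial_t\mp i\Lambda)f=F_1+F_2$, then uniformly in $T$
\be\label{lin}
\|f\|_X\lesssim\|f(0)\|_{H^1}+\|F_1\|_{L^1_tH^1}+\|F_2\|_{L^2_tH^1_3}\,,
\ee
provided $f(0)$, $F_1$ and $F_2$ are odd. Since $\Lambda$ preserves parity, the weighted bounds need only be proved with $L^2$ in place of $H^1$.

For (\ref{dec}), pair with $g\in L^2_3$. This gives $\int e^{it\Lambda}b\,d\xi$, where $b=\hat f\,\overline{\hat g}$ lies in $H^3\cap W^{3,1}$ and $b(0)=0$. Away from $\xi=0$, two integrations by parts give $t^{-2}$. Near $0$ we have $b/\Lambda'\in H^2$. One integration by parts, followed by van der Corput's lemma, then gives $t^{-3/2}$.

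For (\ref{lin}), consider first a free wave. On frequencies of size $2^j$, van der Corput's lemma bounds the kernel of $e^{it\Lambda}$ by $C2^{3j/2}|t|^{-1/2}$. Hence $\|e^{it\Lambda}\Lambda^{-7/4}\|_{L^1\to L^\infty}\lesssim|t|^{-1/2}$. The usual $TT^*$ argument gives $\|\Lambda^{1/8}e^{it\Lambda}f\|_{L^4_tL^\infty}\lesssim\|f\|_{H^1}$, which controls the $L^4_tC^{1/8}$ norm. Next, by Plancherel's theorem in $t$ and by (\ref{par}),
\[
\int|e^{it\Lambda}f(x)|^2dt=C\int_0^\infty\big|\hat f(\xi)e^{ix\xi}+\hat f(-\xi)e^{-ix\xi}\big|^2\frac\Lambda\xi\,d\xi\lesssim\la x\ra^2\|f\|_{L^2}^2\,.
\]
This controls the weighted norm. Minkowski's inequality now handles $F_1$.

For $F_2$, the weighted bound follows from (\ref{dec}) and Young's inequality. Expanding the square of the norm and using (\ref{dec}) again gives $\|\int_0^te^{\mp is\Lambda}F_2\,ds\|_{H^1}\lesssim\|F_2\|_{L^2_tH^1_3}$. This is the energy bound. Together with the free estimate it gives the $L^4_tC^{1/8}$ bound, by the Christ--Kiselev lemma \cite{chk}: an integral operator bounded from $L^2_s$ to $L^4_t$ stays bounded when restricted to $s<t$.

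\subsection{The Radiation}

We use a continuity argument. Assume, on an initial subinterval which we again call $[0,T]$, that
\be\label{boot}
|A|+|B|\le C_1r\,,\qquad\|v_\pm\|_X\le C_2r\,.
\ee
The constants $C_1,C_2$ are fixed below, and implicit constants may depend on them. Recall that $T^{1/2}\lesssim1/r$. Split $N=N_0+N_1+N_2+N_3$, where
\begin{gather*}
N_0=-6a^2hY^2\,,\qquad N_2=-6hw^2\,,\qquad N_3=-2w^3\,,\\
N_1=-12ahYw-2a^3Y^3-6a^2Y^2w-6aYw^2\,.
\end{gather*}
Each term is odd, and
\be\label{N}
\|N_0\|_{L^2_tL^2_3}\le CC_1^2r\,,\qquad\|N_1\|_{L^2_tL^2_3}\lesssim r^2\,,\qquad\|N_3\|_{L^1_tL^2}\lesssim r^2\,.
\ee
The last bound follows from $\|N_3\|_{L^1_tL^2}\le2T^{1/2}\|w\|^2_{L^4_tL^\infty}\|w\|_{L^\infty_tL^2}$.

Write $v=v^0+v^1$, where $v^0$ has the data of $v$ and the source $W^tN_0$. We shall show that
\be\label{v}
\|v^0_\pm\|_X\le C(1+C_1^2)r\,,\qquad\|v^1_\pm\|_X\lesssim r^2\,,
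\ee
with $C$ independent of $C_1,C_2$. By (\ref{lin}) and (\ref{N}), only the contribution of $N_2$ remains to be estimated.

By (\ref{W}), $W^tN_2$ is a finite sum of odd terms $n(D)[h^jfg]$. Here $f$ and $g$ are order zero multipliers applied to $v_{\sigma_1}$ and $v_{\sigma_2}$, and all symbols have definite parity. Let $F=(\partial_t-i\sigma_1\Lambda)f$ and $G=(\partial_t-i\sigma_2\Lambda)g$. Let $\cB$ be the bilinear multiplier with the even symbol $1/\Phi$, where
\[
\Phi=\Lambda(\xi+\xi')^2-\big(\sigma_1\Lambda(\xi)+\sigma_2\Lambda(\xi')\big)^2\,.
\]
Setting $\xi=2\sinh y$, $\xi'=2\sinh y'$ and $\sigma'=\sigma_1\sigma_2$, we find
\[
\Phi=-8\sigma'\cosh(y-\sigma'y')-4\,.
\]
So $1/\Phi$ is a Schwartz function of $y-\sigma'y'$. Fourier inversion gives
\be\label{rep}
\cB(f,g)=\int\chi(s)\,(U_sf)(U_{-\sigma's}g)\,ds\,,\qquad U_s=e^{is\sinh^{-1}(D/2)}\,,
\ee
with $\chi$ a Schwartz function. The multipliers $U_s$ have order zero, with constants polynomial in $s$. Thus $\cB$ can be estimated like an ordinary product, and we omit $U_s$ in the bounds below.

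Put $\cB_1(f,g)=\cB(i\sigma_1\Lambda f,g)+\cB(f,i\sigma_2\Lambda g)$. Evaluated at $(f,g)$, these operators satisfy
\[
\partial_t\cB=\cB_1+\cR\,,\qquad\partial_t\cB_1+\Lambda^2\cB=fg+\cR_1\,,
\]
where $\cR=\cB(F,g)+\cB(f,G)$ and $\cR_1=\cB_1(F,g)+\cB_1(f,G)$. Hence the odd function $Q=\frac12n(D)[h^j\cB+\sigma(i\Lambda)^{-1}h^j\cB_1]$ obeys
\be\label{Q}
(\partial_t-i\sigma\Lambda)Q=\sigma(2i\Lambda)^{-1}n(D)\big[h^jfg+h^j\cR_1+[\Lambda^2,h^j]\cB\big]+\tfrac12n(D)h^j\cR\,.
\ee
The first term on the right is the source we wish to remove, and all the terms are odd. By (\ref{lin}) it suffices to prove
\be\label{rem}
\|Q\|_X+\|\cR\|_{L^1_tH^1}+\|\cR_1\|_{L^1_tL^2}+\|[\Lambda^2,h^j]\cB\|_{L^1_tL^2}\lesssim r^2\,.
\ee

The quantity $\{f,g\}=\|fg\|_{H^1}+\|g\Lambda f\|_{L^2}+\|f\Lambda g\|_{L^2}$ satisfies
\be\label{prod}
\{f,g\}\lesssim\|f\|_{H^1}\|g\|_\infty+\|f\|_\infty\|g\|_{H^1}\,,\qquad\{f,g\}\lesssim\|f\|_{H^1_3}\|g\|_{H^1_{-3}}\,.
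\ee
The first inequality bounds $Q$ by $Cr^2$ in $L^\infty_tH^1$ and in $L^4_tH^1\subset L^4_tC^{1/8}$. Putting the weight on one factor gives the same bound in $L^2_tH^1_{-3}$. The commutator is of first order with exponentially decaying coefficients. Its $L^2$ norm is therefore at most $C\|f\|_{H^1_{-3}}\|g\|_{H^1_{-3}}$, whose time integral is $O(r^2)$.

For $\cR$ and $\cR_1$ we need $\int\{F,g\}\,dt\lesssim r^2$, and the symmetric bound for $G$. Write $F=F^a+F^b$, where $F^a$ comes from $N_0+N_1$ and $F^b$ from $N_2+N_3$. Since $\|F^a\|_{L^2_tH^1_3}\lesssim r$, the second inequality in (\ref{prod}) handles $F^a$. Further,
\[
\|F^b\|_{H^1}\lesssim r\|w\|_\infty\,,\qquad\|F^b\|_{C^{1/8}}\lesssim\|w\|_{C^{1/8}}^2\,.
\]
The first inequality in (\ref{prod}) then gives $\int\{F^b,g\}\,dt\lesssim T^{1/2}r^3\lesssim r^2$. This proves (\ref{rem}), and hence (\ref{v}).

\subsection{The Amplitude Equation}

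Let $\Psi=W^t(hY^2)$, and define
\[
\alpha_2=9\int hY^3dx\,,\qquad\alpha_3=3\int Y^4dx\,,\qquad K(t)=\big(\Psi,\Lambda^{-1}\sin(t\Lambda)\Psi\big)\,.
\]
By contour shifting, these are real and independent of $\theta$. By (\ref{dec}), $|K(t)|\lesssim\la t\ra^{-3/2}$.

The first equation in (\ref{sys}) reads
\[
a''+3a=-\alpha_2a^2-\alpha_3a^3-18a(\Psi,v)+O\big(r^2\|w\|_{H^1_{-3}}+\|w\|^2_{H^1_{-3}}\big)\,.
\]
The last term is $O(r^2)$ in $L^1_t$. The forced part of $v^0$ contributes $-6K*a^2$ to $(\Psi,v)$, where the convolution is over $[0,t]$. The free part of $v^0$ contributes $O(r)$ in $L^1_t$ by (\ref{dec}), and so does $v^1$ by (\ref{v}). Hence
\be\label{vol}
a''+3a=-\alpha_2a^2-\alpha_3a^3+108\,a\,(K*a^2)+e\,,\qquad\|e\|_{L^1_t}\lesssim r^2\,.
\ee

Let $E=e^{i\omega t}$. Then $2i\omega A'$ and $-2i\omega B'$ equal the right side of (\ref{vol}) multiplied by $E^{-1}$ and $E$, respectively. The quadratic terms are removed by setting
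\[
\tilde A=A-\frac{\alpha_2}6\Big(A^2E-2ABE^{-1}-\frac13B^2E^{-3}\Big)\,,
\]
with $\tilde B$ defined by exchanging $A\leftrightarrow B$ and $E\leftrightarrow E^{-1}$. Differentiation gives
\be\label{At}
2i\omega\tilde A'=E^{-1}\big[-\alpha_3a^3+108\,a\,(K*a^2)\big]+\frac{2\alpha_2^2}3a^2\Big(A-\frac13BE^{-2}\Big)+O(r^4+|e|)\,.
\ee
In particular $|\tilde A'|+|\tilde B'|\lesssim r^3+|e|$. Thus $A$ and $B$ change by at most $C(r^2+r^3s)$ over a time $s$.

Put $\hat K(\nu)=\int_0^\infty K(t)e^{-i\nu t}dt$. Since $\int_0^T\la s\ra^{-3/2}r(r^2+r^3s)\,ds\lesssim r^3$, we obtain
\[
K*a^2=A^2E^2\hat K(2\omega)+2AB\hat K(0)+B^2E^{-2}\hat K(-2\omega)+O\big(r^3+r^2\la t\ra^{-1/2}\big)\,.
\]
Insert this in (\ref{At}) and replace $A,B$ by $\tilde A,\tilde B$. Up to an error $O(r^2)$ in $L^1_t$, the right side is a sum of cubic monomials multiplied by powers of $E$. One integration by parts shows that the oscillating ones integrate to $O(r^3)$. The only nonoscillating monomial is $\tilde A^2\tilde B$. Treating $B$ in the same way, we arrive at
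\be\label{int}
A=\ep A_0+\gamma\int_0^tA^2B\,ds+O(r^2)\,,\qquad B=\ep B_0+\bar\gamma\int_0^tAB^2\,ds+O(r^2)\,,
\ee
where
\[
2i\omega\gamma=\tfrac{10}9\alpha_2^2-3\alpha_3+216\hat K(0)+108\hat K(2\omega)\,.
\]

To compute $\re\gamma$ we may take $\theta=0$. With $\varsigma=\sech^2x$, one finds
\[
(\partial_x+h)(\partial_x+2h)(hY^2)=-\partial_x\big(\tfrac52\varsigma^3-\tfrac94\varsigma^2\big)\,.
\]
The Fourier transforms of $\varsigma^2$ and $\varsigma^3$ are $(\xi^2+4)/6$ and $(\xi^2+4)(\xi^2+16)/120$ times $\hat\varsigma=\pi\xi/\sinh(\pi\xi/2)$. Therefore
\[
|\hat\Psi(\xi)|^2=\frac{\pi^2\xi^4(\xi^2+4)(\xi^2-2)^2}{48^2(\xi^2+1)\sinh^2(\pi\xi/2)}\,.
\]
Now $K(t)=\pi^{-1}\int_0^\infty|\hat\Psi|^2\Lambda^{-1}\sin(t\Lambda)\,d\xi$, and $\Lambda=2\omega$ at $\xi=k=2\sqrt2$. Inverting the sine transform gives
\[
\im\hat K(2\omega)=-\frac{|\hat\Psi(k)|^2}{2k}=-\frac{\pi^2}{3\sqrt2\,\sinh^2(\sqrt2\pi)}\,,\qquad\re\gamma=\frac{54}\omega\im\hat K(2\omega)=-2\Gamma\,.
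\]

With $\kappa=\im\gamma/(4\Gamma)$, the functions $A_*,B_*$ solve (\ref{int}) without the error terms. The hypotheses of (a) give $|A_*|+|B_*|\le C_0r$, with $C_0>0$ depending only on $\delta$ and the data. Since $r^2T\le\tau$, Gronwall's inequality yields (\ref{law}).

Finally, choose $C_1=2C_0$ and $C_2=2C(1+C_1^2)$, with $C$ as in (\ref{v}). For small $r$, (\ref{law}) and (\ref{v}) strictly improve (\ref{boot}). So the solution exists and obeys these bounds on the whole interval, which proves (a).

\subsection{The Lifetime}

From now on $r$ is the radius of the disc $|\ep|\le r$.

\medskip
\noindent{\bf Case I: Before the Critical Time}

Let $T=(1-\delta)/(\Gamma|p|r^2)$ with $0<\delta<1$. For small $r$, part (a) applies to every $|\ep|\le r$ and gives $\|u\|_\infty\le Cr\le\Delta(r)$. Hence $\liminf r^2T(r,\Delta(r))\ge1/(\Gamma|p|)$.

\medskip
\noindent{\bf Case II: After the Critical Time}

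The approximation (\ref{law}) is not available near the singularity of $A_*$. We use the holomorphic dependence on $\ep$ instead. The idea that stability bounds Taylor coefficients is classical in holomorphic dynamics \cite{sm}; here we apply it to a coefficient whose order grows like $\log(1/r)$.

Fix $R>1$ and let $T=R^2/(\Gamma|p|r^2)$. Suppose that $T(r,\Delta(r))>T$ along a sequence $r\to0$. Choose $\ep_1$ with $|\ep_1|=r/R$ and $p\ep_1^2>0$, so that $\Gamma p\ep_1^2T=1$. Define
\[
Z(\zeta)=\frac{A(T)}{\ep_1A_0}\bigg|_{\ep=\ep_1\zeta}\,.
\]
This function is holomorphic on $|\zeta|\le R$. Since $\|u\|_\infty\le r^{-M}$, Eq.~(\ref{sys}) gives $|a''|\lesssim r^{-3M}$. Hence $|A(T)|\lesssim r^{-3M-2}$, and
\be\label{big}
|Z(\zeta)|\lesssim r^{-3M-3}\,,\qquad|\zeta|\le R\,.
\ee
On the other hand, for each fixed $\rho<1$, part (a) with $\delta=1-\rho^2$ gives
\be\label{small}
Z(\zeta)=\zeta(1+\zeta^2)^{-\frac12+i\kappa}+O(r)\,,\qquad|\zeta|\le\rho\,.
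\ee

We compare the coefficients of $\zeta^\ell$, where $\ell=2n+1$. For the explicit function in (\ref{small}), the coefficient has modulus
\[
\left|\binom{-\frac12+i\kappa}n\right|\ge\left|\binom{-\frac12}n\right|\ge\frac1{2\sqrt n}\,.
\]
Cauchy's estimates, applied to (\ref{big}) and to the error in (\ref{small}), therefore give
\be\label{con}
\frac1{2\sqrt n}\le Cr^{-3M-3}R^{-\ell}+C_\rho\,r\rho^{-\ell}\,.
\ee
Fix $\rho$ so close to $1$ that $(3M+4)\log(1/\rho)\le\frac12\log R$. Let $\ell$ be an odd integer nearest to $(3M+4)\log(1/r)/\log R$. Then the right side of (\ref{con}) is $O(r^{1/2})$, while the left side is of order $[\log(1/r)]^{-1/2}$. This is a contradiction for small $r$. Since $R>1$ was arbitrary, (\ref{life}) follows.

\section{Summary and Conclusions}

We have studied the complex kinks $\phi_k(x+i\theta)$ of an arbitrary entire potential with nondegenerate vacua. They include the six PT-invariant kinks of \cite{ks}. Up to the first complex singularity, their linearized dynamics is equivalent to that of the real kink. This proves the linear stability proposed in \cite{ks}, and it explains why the real and complex $\phi^4$ kinks were found there to have the same frequencies.

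Linear stability does not carry over to the nonlinear equation. Every one of these kinks blows up under an arbitrarily small imaginary boost. The $\phi^4$ kink is unstable even with its center pinned, because the radiation that damps a real shape mode amplifies an imaginary one. For the perturbation $\ep Y$ with $|\ep|\le r$, the lifetime is asymptotic to $1/(\Gamma r^2)\approx49.8/r^2$, for every $|\theta|<\pi/2$. The same statement holds for the real kink when complex perturbations are allowed.

Several questions remain open. Result IV shows that some solution exceeds any given power of $1/r$, but we have not proved that it actually becomes singular. It would be interesting to extend Result IV to other potentials with a shape mode, and to perturbations without parity. We have also not treated the periodic, discrete and coupled solutions of \cite{ks}, for which the same questions can be asked.

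\end{document}
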